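\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\thr}{\operatorname{th}}
\newcommand{\Extend}{\textbf{Extend}}
\newcommand{\Cover}{\textbf{Cover}}
\newcommand{\Pass}{\textbf{Pass}}
\newcommand{\Expand}{\textbf{Expand}}

\title{Simulating Read-$k$ PTMs with Read-Once PTMs:\\ Linear Dependence on $k$ in the Time Exponent,\\ and in the Space for Oblivious Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b=S+\log(n+T)$. Cheng, Huang and Wu simulated read-$k$ Probabilistic Turing Machines of space $S$ and time $T$ by read-once machines, with error $\eps$, in time $2^{O(k^2b)}/\eps$ and space $O(k^2b+\log(1/\eps))$. We give a simulation of every such machine in time $2^{O(kb)}\polylog(1/\eps)$ and space $O(k^2b+\log\log(1/\eps))$. If the route of the random-tape head does not depend on the random bits, we also lower the space to $O(kb+\log\log(1/\eps))$. For arbitrary routes, the factor $k^2$ in the space bound remains.
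\end{abstract}

\section{Introduction}

A space-bounded Probabilistic Turing Machine (PTM) may see each random bit once, or it may be allowed to return to old bits. The first convention defines $\mathsf{BPL}$. For it, Nisan~\cite{Nis92} gave a generator with seed length $O(\log^2n)$, Saks and Zhou~\cite{SZ99} gave a deterministic simulation in space $O(\log^{3/2}n)$, and OpenAI~\cite{Ope26} has announced $\mathsf{BPL}=\mathsf L$. Unrestricted rereading appears to be much stronger~\cite{Nis93}. Impagliazzo, Nisan and Wigderson~\cite{INW94} studied the intermediate model in which each random bit is visited a bounded number of times, and showed that their generator fools it. For a constant number of visits, Cheng and Wu~\cite{CW26} placed the logspace class in $\mathsf{SC}^2$. Cheng, Huang and Wu placed it in logspace-uniform $\mathsf{AC}^1$~\cite{CHW26a}, and then proved that it equals $\mathsf{BPL}$~\cite{CHW26b}. We work in their model.

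\begin{definition}[Locally Read-$k$ Machine]
Consider a machine with a read-only tape of independent uniform bits, whose head starts on cell $1$ and moves by at most one cell per step. A \emph{visit} is a maximal stay of this head on one cell. The machine is \emph{locally read-$k$} if no cell ever receives more than $k(n)$ visits on an input of length $n$. It is \emph{oblivious} if, for each input, the sequence of visited cells is the same for all contents of the random tape.
\end{definition}

Write $b=S+\log(n+T)$. The visits to one cell can be described with $O(kb)$ bits, so the natural targets for a read-once simulation are time $2^{O(kb)}$ and space $O(kb)$. The main theorem of~\cite{CHW26b} achieves time $2^{O(k^2b)}/\eps$ and space $O(k^2b+\log(1/\eps))$. We ask whether the second factor of $k$ is needed.

\subsection{Our Results}

Throughout, $k,T,S$ are logspace constructible, and $\lceil\log(1/\eps)\rceil$ is given to the simulator. The first theorem removes the second factor of $k$ from the running time, and improves the dependence on $\eps$ exponentially in both resources.

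\begin{theorem}[General Machines]\label{thm:general}
Let $M$ be a locally read-$k$ machine running in time $T$ and space $S$, and let $0<\eps\le1/2$. There is a read-once PTM whose output distribution on every input is within total variation distance $\eps$ of that of $M$. On every random tape it uses
\[
\text{time }\ 2^{O(kb)}\polylog(1/\eps)\qquad\text{and}\qquad\text{space }\ O\bigl(k^2b+\log\log(1/\eps)\bigr).
\]
The output of $M$ can also be sampled exactly, in space $O(k^2b)$ and expected time $2^{O(kb)}$.
\end{theorem}

For oblivious machines we reach both targets.

\begin{theorem}[Oblivious Machines]\label{thm:oblivious}
If $M$ is also oblivious, then total variation distance $\eps$ can be achieved in time $2^{O(kb)}\polylog(1/\eps)$ and space $O\bigl(kb+\log\log(1/\eps)\bigr)$, on every random tape.
\end{theorem}

\begin{corollary}\label{cor:classes}
Let $S\ge\log n$. A language decided with bounded error by a locally read-$k$ machine in space $S$ and time $2^{O(S)}$ is in $\mathsf{BPTISP}(2^{O(kS)},k^2S)$. If the machine is oblivious, the language is in $\mathsf{BPSPACE}(kS)$, and hence in $\mathsf{DSPACE}(kS)$ if $\mathsf{BPL}=\mathsf L$.
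\end{corollary}

Both theorems are unconditional. We do not obtain space $o(k^2b)$ for general machines, and we leave this open.

\subsection{Other Related Read-$k$ Results}

For error $2^{-b}$, the generator of~\cite{INW94} gives a simulation in space $O(kb\log T)$. Thus Theorem~\ref{thm:general}, like the theorem it improves, is of interest for $k=o(\log T)$. Theorem~\ref{thm:oblivious} improves on both earlier space bounds, $O(k^2b)$ and $O(kb\log T)$, for all growing $k$.

A machine making $k$ left-to-right passes is oblivious, and for it linear space is easy: guess the configurations between the passes and run the passes in parallel. An oblivious head may turn around $\Omega(T)$ times, so this argument does not extend. Some growth with $k$ is to be expected. Mandal, Pavan and Vinodchandran~\cite{MPV15} showed that a polynomial-time derandomization for a slowly growing number of passes would give $\mathsf{BPTIME}(n)\subseteq\mathsf{DTIME}(2^{o(n)})$. Read-$k$ oblivious branching programs~\cite{GV20} may jump between variables, and are not covered here.

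\section{Technical Overview}

\paragraph{Rejecting on two passages.}
We keep a central idea of~\cite{CHW26b}. A cut whose allowance of crossings is used up separates the tape, and the parts between such cuts can be handled with a smaller allowance. Their sampler guesses and re-verifies a history of $\Theta(kb)$ bits at each of $k$ levels, paying $2^{O(kb)}$ trials per level.

Our sampler is conditioned on the history. It deletes only the deepest passage entering from each side of the current interval. This already lowers the allowance, so a recursive call can condition on all the other passages. Only two passages, or $O(b)$ bits, have to be re-verified. A particular history may still be expensive, but a suitable average cost grows by only $2^{O(b)}$ per level.

\paragraph{Reducing the error.}
We use the sampler only to estimate products of transfer matrices. The estimates define a Markov chain on crossing sets whose successful runs have exactly the right distribution. This is a Doob transform combined with rejection, in the spirit of Jerrum, Valiant and Vazirani~\cite{JVV86}.

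\paragraph{Linear space for oblivious machines.}
Here we arrange that a stack frame of $O(\tau b)$ bits is paid for by a decrease of $\Omega(\tau)$ in the number of visits that remain to be handled. If $\tau$ passages run through an interval, we delete half of them at once. If fewer than $\tau$ run through the intervals on both sides of a cut, then the states on that cut are dominated by a locally defined measure of mass $2^{O(\tau b)}$. We may then restrict them to a random codebook of size $2^{O(\tau b)}$, and store an index instead of the states. The index is lengthened gradually as the recursion deepens.

All codebooks come from one seed. Reusing a seed across levels goes back to~\cite{SZ99}, and retaining states at nested rates by a shared hash function also occurs in~\cite{Ope26}. Obliviousness is used, in particular, to know in advance which crossing of a cut is the last one made by a passage.

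\section{Fresh-Coin Simulation in Time $2^{O(kb)}$}\label{sec:general}

\paragraph{Basic definitions.}
Fix the input. We may assume $k\le T+1$. From now on $b$ is the integer $\lceil C_0(S+\log(n+T+2))\rceil$ for a large constant $C_0$, and $R=T+1$. \emph{Cut} $j$ separates cells $j$ and $j+1$. The interval $(a,c]$ consists of cells $a+1,\dots,c$, and its \emph{interior cuts} are $a+1,\dots,c-1$.

We normalize $M$ as follows. It starts by crossing cut $0$ into cell $1$. When it halts, or would exceed its time or space bound, or would move left of cell $1$, it sweeps right past cell $R$, carrying its output. A \emph{state} describes the beginning of a visit: the configuration, the cell, the direction of arrival, and the time. During the sweep, the time at cell $j$ is set to $T+1+j$. A state fits in $b$ bits.

Let $f(u,\beta)$ be the state following $u$ when the current cell holds $\beta$. Iterating $f$ on a tape $z$ gives the \emph{walk} from $u$. Time strictly increases along every walk. The walk from the initial state $u_0$ visits each cell at most $\kappa=k+1$ times, so it crosses each cut at most $K=2\kappa$ times.

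\paragraph{Organization of this section.}
We specify a conditional sampling task, give an algorithm for it, and analyze its correctness and cost. We then reduce the error and prove Theorem~\ref{thm:general}.

\subsection{Passages and Patterns}

\begin{definition}[Passage and Pattern]
An \emph{entry} of an interval $I$ is a state that has just crossed into $I$. A \emph{passage} through $I$ is a triple $(u,v,J)$, where $u$ is an entry, $v$ is a state that has just left $I$, and $J\subseteq I$. A string $z\in\{0,1\}^I$ \emph{realizes} it if the walk from $u$ first leaves $I$ in state $v$, having visited exactly the cells $J$.

A \emph{pattern} $P$ is a list of passages. Let $Z_s(P)$ be the set of $z$ that realize all of them, with the walks together crossing each interior cut at most $s$ times. Put $\mu_s(P)=|Z_s(P)|/2^{|I|}$.
\end{definition}

\begin{definition}[Extension Task]\label{def:task}
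Given $s,I,P$ with $\mu_s(P)>0$ and an entry $u$, draw $z$ uniformly from $Z_s(P)$ and run the walk from $u$. Count its crossings together with those of the walks of $P$.
\begin{itemize}
\item If it leaves $I=(a,c]$ before any count exceeds $s$, output its passage.
\item Otherwise, stop it just after it makes the $(s+1)$-st crossing of an interior cut $y$. Output the \emph{split at $y$}: for each walk, old or new, the sequence of its passages through $(a,y]$ and $(y,c]$.
\end{itemize}
\end{definition}

A split gives patterns $P_1$ on $(a,y]$ and $P_2$ on $(y,c]$. The set of $z\in Z_s(P)$ producing a given possible output is
\begin{equation}\label{eq:product}
Z_s(P,\pi)\ \text{ for a passage }\pi,\qquad Z_s(P_1)\times Z_s(P_2)\ \text{ for a split}.
\end{equation}
Here $(P,\pi)$ is $P$ with $\pi$ appended. For a split, any two strings realizing $P_1$ and $P_2$ reproduce the listed walks, and the crossings of $y$ are fixed by the split itself.

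\subsection{The Recursive Sampling Algorithm}

\paragraph{$\Extend_s(I,P,u)$.}
If $s=0$, every passage of $P$ is a single visit, and the new walk stops after one visit. Choose the bit it reads uniformly among the values consistent with $P$, and output the result.

Let $s\ge1$. Among the passages of $P$ entering from the left, let $\pi_1$ be one with the largest set $J$. Define $\pi_2$ in the same way for the right. Let $u_1,u_2$ be their entries, and let $P^-$ be $P$ without $\pi_1,\pi_2$. If either is missing, omit it below. Repeat the following trial until it accepts.

\begin{enumerate}
\item Maintain a partition of $I$ into \emph{regions}, and a table of the walks made so far, each broken into passages through regions. Initially the only region is $I$ and the table is $P^-$.
\item Run walks number $1,2,3$ from $u_1,u_2,u$, in this order. To advance from an entry $u'$ of a region $I'$, call $\Extend_{s-1}(I',P',u')$, where $P'$ lists the passages through $I'$ in the table.
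\begin{enumerate}
\item If the answer is a split at $y$, divide $I'$ at $y$, refine the table, and continue from the state that has just crossed $y$.
\item If the answer is a passage, add it to the table. If it leaves $I$, the walk is \emph{finished}. Otherwise the walk is \emph{blocked} at the region boundary it has just crossed.
\end{enumerate}
\item Reject as soon as walk $i\in\{1,2\}$ is blocked, or finishes with a passage through $I$ other than $\pi_i$. Otherwise accept. Output the passage of walk $3$ if it finishes, and the split at its blocking cut if it is blocked.
\end{enumerate}

After each division, the algorithm keeps only the leftmost and rightmost dividing cuts and the boundaries of the current region. It forgets any other cut by concatenating passages across it. This loses nothing. A walk that leaves its current region is finished or blocked, and a new walk starts in an outermost region, so no call is ever made on a merged region.

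\subsection{Correctness}

\begin{lemma}[Exact Sampling]\label{lem:exact}
$\Extend_s$ terminates almost surely and performs the task of Definition~\ref{def:task}.
\end{lemma}

\begin{proof}
We use induction on $s$; the case $s=0$ is immediate. Every interior cut crossed by a walk of $P^-$ is also crossed by $\pi_1$ or $\pi_2$. Therefore
\begin{equation}\label{eq:inclusion}
Z_s(P)\subseteq Z_{s-1}(P^-).
\end{equation}
Consider an \emph{ideal trial}, which draws $z$ uniformly from $Z_{s-1}(P^-)$, answers every recursive call by running the walks on $z$, and forgets no cuts. Applying \eqref{eq:product} once per call shows that the set of $z$ producing any given sequence of answers is
\begin{equation}\label{eq:regions}
\prod_{\text{regions }I'}Z_{s-1}(\text{current pattern on }I').
\end{equation}
So, given the earlier answers, $z$ restricted to the next region is uniform on $Z_{s-1}(P')$. By induction, real and ideal trials have the same distribution. A trial makes at most $R+3$ calls, because each call divides a region or ends a walk.

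In the ideal trial, a cut becomes a region boundary exactly at its $s$-th crossing. Hence a walk is blocked exactly when it makes an $(s+1)$-st crossing. By \eqref{eq:inclusion}, the trial accepts if and only if $z\in Z_s(P)$. This has positive probability $\mu_s(P)/\mu_{s-1}(P^-)$, and conditioned on it $z$ is uniform on $Z_s(P)$.
\end{proof}

\subsection{Space and Expected Time}

\begin{lemma}[Space]\label{lem:space}
If $P$ has at most $K$ passages entering from each side, then $\Extend_K(I,P,u)$ uses space $O(k^2b)$.
\end{lemma}

\begin{proof}
On a boundary shared with its parent, a child's pattern has at most one more entry than the parent's. On a new boundary it has at most $K$. So every pattern has $O(k)$ passages. A table involves $O(1)$ dividing cuts, each crossed at most $K+1$ times, and takes $O(kb)$ bits. The recursion has depth $K$.
\end{proof}

The acceptance probability of a trial can be $2^{-\Omega(b)}$ or far smaller, so we bound an average. A \emph{rule} on $I$ assigns to each entry a passage starting there. A pattern \emph{follows} the rule if each of its passages is the one assigned to its entry. A set $\mathcal T$ of pairs $(P,u)$ with $\mu_s(P)>0$ is \emph{exclusive} if, for every rule, at most one pair in $\mathcal T$ has $P$ following that rule. Every string $z$ defines a rule, so $\sum_{\mathcal T}\mu_s(P)\le1$.

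Let $E_s(P,u)$ be the expected total number of calls made by $\Extend_s(I,P,u)$, including itself. Define
\[
c_s=\sup_{I,\ \mathcal T\text{ exclusive}}\ \sum_{(P,u)\in\mathcal T}\mu_s(P)\,E_s(P,u).
\]

\begin{lemma}[Expected Time]\label{lem:time}
$c_0\le1$ and $c_s\le1+2^{O(b)}c_{s-1}$. Hence $c_K=2^{O(kb)}$.
\end{lemma}

\begin{proof}
The bound on $c_0$ is clear. Fix $s\ge1$ and $\mathcal T$. Give each child call the \emph{tag} $d=(\pi_1,\pi_2,I',i,u')$, where $i$ is the number of the current walk. There are $2^{O(b)}$ tags. No tag occurs twice in a trial, since time increases along a walk.

By \eqref{eq:regions}, the strings $z\in Z_{s-1}(P^-)$ on which the ideal trial makes a call with tag $d$ and pattern $P'$ form a set $X\times Z_{s-1}(P')$. Here $X=X(P,u,d,P')\subseteq\{0,1\}^{I\setminus I'}$. The expected number of trials is $\mu_{s-1}(P^-)/\mu_s(P)$. So Wald's identity gives, with $z'$ uniform on $\{0,1\}^{I\setminus I'}$,
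\begin{equation}\label{eq:wald}
\mu_s(P)E_s(P,u)=\mu_s(P)+\sum_{d,P'}\Pr[z'\in X]\ \mu_{s-1}(P')\,E_{s-1}(P',u').
\end{equation}

Fix $d$ and $z'$. Consider the triples $(P,u,P')$ with $(P,u)\in\mathcal T$, $\mu_{s-1}(P')>0$ and $z'\in X(P,u,d,P')$. We claim that, for every rule $g'$ on $I'$, at most one such triple has $P'$ following $g'$.

Run walks in $I$ using $z'$ outside $I'$ and $g'$ inside $I'$. This defines a rule on $I$, with arbitrary values at entries whose run does not end. Overwrite its values at $u_1,u_2$ by $\pi_1,\pi_2$, and call the result $g$. It depends only on $d,z',g'$.

Suppose $P'$ follows $g'$. Inside $I'$, the walks of $P^-$ use only passages of $P'$. So $P^-$ follows the rule before overwriting. A passage of $P^-$ with entry $u_1$ or $u_2$ equals $\pi_1$ or $\pi_2$ respectively, because $\mu_s(P)>0$. Thus $P$ follows $g$, and exclusivity determines $(P,u)$. Now $P'$ is determined too. It lists the passages through $I'$ made, under $z'$ and $g'$, by the walks of $P^-$ and by the new walks until walk $i$ reaches $u'$. This proves the claim.

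Each $P'$ here follows some rule. So the pairs $(P',u')$ arising from these triples are distinct and form an exclusive set. Summing \eqref{eq:wald} over $\mathcal T$, each tag contributes at most $c_{s-1}$.
\end{proof}

\subsection{Reducing the Error}

For a nilpotent matrix $B$, write $B^*=\sum_{i\ge0}B^i$. The next lemma is used for both theorems.

\begin{lemma}[Error Reduction]\label{lem:error}
Let $0\le B\le\bar B$ be matrices on $W\ge2$ nodes arranged in layers, with nonzero entries only from one layer to the next. Suppose that:
\begin{enumerate}
\item all entries of $\bar B^*$ are at most $1$;
\item the entries of $B$ are $O(\log W)$-bit dyadic numbers computable in space $O(\log W)$;
\item a given node $X_0$ has $\sum_YB^*(X_0,Y)\ge1/2$, summed over the last layer;
\item for any $X,Y$, one can toss a coin with heads probability $\bar B^*(X,Y)\pm W^{-3}$, in space $s\ge\log W$ and worst-case time $t$.
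\end{enumerate}
Then the distribution on the last layer proportional to $B^*(X_0,\cdot)$ can be sampled with error $\eps$, in space $O(s+\log\log(1/\eps))$ and worst-case time $t\,W^{O(1)}\polylog(1/\eps)$.
\end{lemma}

\begin{proof}
Let $g(X)=\sum_Y\bar B^*(X,Y)\in[1,W]$. Then $g=\mathbf 1+\bar Bg$, so $Bg\le g-\mathbf 1$. Averaging $W^{O(1)}\log(1/\eps)$ coins and rounding gives an $O(\log W)$-bit estimate $\hat g(X)=g(X)\pm1/W$, except with probability $\eps^2/W^{C}$ for any desired constant $C$. On the last layer use the exact value $1$. For the analysis, replace each inaccurate estimate by an accurate one. The rows of $B$ sum to at most $W-1$, so
\[
\sum_YB(X,Y)\hat g(Y)\le\hat g(X).
\]

An \emph{attempt} starts at $X_0$. At a node $X$ with stored estimate $\hat g(X)$, it draws a uniform threshold below $\hat g(X)$ and scans the nodes $Y$, accumulating $B(X,Y)\hat g(Y)$ with fresh estimates. It moves to the first $Y$ at which the sum passes the threshold, and stores that $\hat g(Y)$. If there is no such $Y$, it dies.

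By backward induction, the probability of going from $X$ to a last-layer node $Y$ is $B^*(X,Y)/\hat g(X)$. So an attempt succeeds with probability $\Omega(1/W)$, and its endpoint then has exactly the desired distribution. Make $O(W\log(1/\eps))$ attempts. Each threshold is a uniform $O(\log W)$-bit integer after scaling, and we draw it by rejection with at most $O(\log(W/\eps))$ tries. A union bound covers inaccurate estimates, exhausted tries and the failure of all attempts. All counters have $O(\log W+\log\log(1/\eps))$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The call $\Extend_K((0,R],\varnothing,u_0)$ never returns a split, so it samples the final state of $M$ exactly. Its cost is bounded by Lemma~\ref{lem:space} and by Lemma~\ref{lem:time} for a one-element $\mathcal T$. Each call does $2^{O(b)}$ work per child.

For the worst-case statement we use crossing sets, as in the verifier of~\cite{CHW26a}. A node in layer $j$ is a set of at most $K$ states that have just crossed cut $j$. Layer $0$ contains only $X_0=\{u_0\}$, and layer $R$ only singletons. Thus $W=2^{O(kb)}$. Nodes $X,Y$ at cuts $j<j'$ specify entries and exits of $(j,j']$. For $j'=j+1$, let $B(X,Y)$ be the probability that $f$ maps the entries bijectively onto the exits. Put $\bar B=B$.

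Fix $z$ and a sequence of nodes satisfying these conditions from $X$ to $Y$. Each state on an interior cut has a predecessor with smaller time, so it traces back to an entry. Hence the interior nodes consist exactly of the states on the walks from the entries. It follows that $B^*(X,Y)$ is the probability that these walks map the entries bijectively onto the exits and together cross each interior cut at most $K$ times. In particular $B^*\le1$ entrywise, and $B^*(X_0,\cdot)$ on the last layer is the distribution of the final state.

To toss a coin with this probability, call $\Extend_K$ on each entry in turn, adding each returned passage to the pattern. Output heads if no split occurs and the exits are correct. The $i$-th call receives $P$ with probability $\mu_K(P)$, and its possible arguments form an exclusive set. So the expected time is $2^{O(kb)}$. Stopping after $W^3$ times this bound changes the probability by at most $W^{-3}$. Apply Lemma~\ref{lem:error} with $s=O(k^2b)$.
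\end{proof}

\section{Linear Space for Oblivious Machines}\label{sec:oblivious}

\paragraph{Basic definitions.}
Let $M$ be oblivious and normalized as above. Its visits $1,\dots,N$ occur at fixed cells $x_1,\dots,x_N$, computable in space $O(b)$. Put $x_0=0$ and $x_{N+1}=R+1$. We may assume $2^b\ge1000(N+R+k)$.

Introduce variables $q_0,\dots,q_N\in\{0,1\}^b$ for the states between visits. The variable $q_i$ \emph{lies on} the cut between $x_i$ and $x_{i+1}$, so at most $K$ variables lie on each cut. Extend $f$ arbitrarily to all $b$-bit strings. We add independent noise to each visit. With probability $1-2^{-b}$ we set $q_i=f(q_{i-1},z_{x_i})$, and otherwise $q_i$ is uniform.

\paragraph{Organization of this section.}
We first find cuts at which the states can be restricted to a small codebook. We then give a recursive estimator for the noisy process and bound its stack. Lemma~\ref{lem:error} removes the noise at the end.

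\subsection{Fragments and Stations}

\begin{definition}[Fragment]
A \emph{run} of $I=(a,c]$ is a maximal set of consecutive visits inside $I$. Its initial and final variables lie on cuts $a$ or $c$; we say it \emph{touches} these cuts. It is a \emph{through run} if it touches both. A \emph{fragment} $A$ on $I$ is a set of runs of $I$. Its \emph{height} is the largest number of its visits to one cell. A \emph{label} at a cut assigns values to the variables of $A$ on that cut.

For labels $\alpha,\beta$ at $a,c$, let $F(A;\alpha,\beta)$ be the probability, over $z$ and the noise, that every run of $A$ started from its assigned initial value ends at its assigned final value.
\end{definition}

For a subinterval $J$, the visits of $A$ in $J$ form a fragment $A|J$. Let $\thr(J)$ be its number of through runs. This number cannot increase when $J$ grows. We omit labels when they are clear, and use three facts.
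\begin{enumerate}
\item[(F1)] For an interior cut $j$, $F(A;\alpha,\beta)=\sum_CF(A|(a,j];\alpha,C)\,F(A|(j,c];C,\beta)$.
\item[(F2)] If $A'$ is $A$ with $t$ runs deleted, then $2^{-2tb}F(A')\le F(A)\le F(A')$. Indeed, for fixed $z$, each run contributes a factor in $[2^{-2b},1]$.
\item[(F3)] If two sets of runs visit disjoint cells, then $F$ of their union is the product of their values.
\end{enumerate}

Let $\mathcal D$ be a set of rightward through runs of $A$. For $a\le j<c$, delete from $A|(j,c]$ the part of each run of $\mathcal D$ after its last crossing of $j$. Write $G_j(C)$ for the value of $F$ on the resulting fragment, with labels $C,\beta$. Write $H_j(C)=F(A|(j,c];C,\beta)$ for the case $\mathcal D=\varnothing$. The deleted parts are through runs of $(j,c]$, so the height drops by $|\mathcal D|$, and $2^{-2|\mathcal D|b}G_j\le H_j\le G_j$. For $\Phi\in\{G,H\}$ and $j<j'<c$,
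\begin{equation}\label{eq:harmonic}
\Phi_j(C)=\sum_{C'}F(A|(j,j'];C,C')\,\Phi_{j'}(C').
\end{equation}
For $H$ this is (F1). For $G$, the right side also includes each run of $\mathcal D$ between its last crossings of $j$ and of $j'$. The final variable of that part is summed over, so the part contributes a factor $1$.

\begin{definition}[Stations]
Fix $A$ and an integer $\tau\ge4$. Put $j_0=a$, and let $j_{i+1}$ be the least $j\in(j_i,c]$ with $\thr((j_i,j])<\tau$, for as long as one exists. The \emph{stations} are the cuts $j_{2i}$, $i\ge1$, for which $j_{2i+2}$ exists. They divide $I$ into \emph{gaps}.
\end{definition}

Call $A$ \emph{$\theta$-covered} if $I$ is divided into at most seven intervals, each of which is a single cell, is unvisited by $A$, or has $\thr\ge\theta$.

The restriction of $A$ to any gap is $\tau$-covered. A gap consists of at most three blocks $(j_i,j_{i+1}]$ and possibly a remainder with $\thr\ge\tau$. Each block is a single cell, possibly preceded by an interval with $\thr\ge\tau$.

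Every fragment is $1$-covered. If $a'$ is the farthest cell visited by a run touching $a$, then $(a,a'-1]$ is empty or has a through run. The same holds on the right, and any cells between the two ranges are unvisited.

Let $j$ be a station and $\sigma\ge\tau$. Take the runs of $A|(a,j]$ touching $j$, and delete the $\sigma$ that visit the most cells (all of them if there are fewer), breaking ties by time. Call the remainder $A^-_\sigma$. Define $A^+_\sigma$ from $A|(j,c]$ in the same way, and put
\[
\nu_\sigma(C)=F(A^-_\sigma;C)\,F(A^+_\sigma;C).
\]
If $j=j_{2i}$, fewer than $\tau$ of these runs cross $j_{2i-1}$, and fewer than $\tau$ cross $j_{2i+1}$. So the remaining runs lie between those two cuts and touch only $j$. If $A$ has height at most $h$, then $A^\pm_\sigma$ is empty or has height at most $h-\sigma$. Also $2^{-4Kb}\le\nu_\sigma\le\nu_{2\sigma}$, and $\nu_\sigma=1$ when $\sigma\ge K$.

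\begin{lemma}[Domination]\label{lem:domination}
We have $\sum_C\nu_\sigma(C)\le2^{2\sigma b}$. Moreover, let $j$ be $a$ or a station, and let $j'>j$ be a station. Then each term of \eqref{eq:harmonic} is at most $2^{4\tau b}\,\nu_\tau(C')\,\Phi_j(C)$.
\end{lemma}

\begin{proof}
For the first claim, use (F3), fix $z$, and sum out the variables on the cut from latest to earliest. A variable ending a remaining run contributes a factor $1$. Each of the at most $2\sigma$ variables ending a deleted run contributes $2^b$.

For the second, write $j=j_{2m}$ and $j'=j_{2i}$. Let $A_1$ consist of the runs of $A|(j,c]$ that touch $j$ and do not cross $j_{2m+1}$. Let $A_2$ consist of those that touch $c$ and do not cross $j_{2i+1}$. There are fewer than $2\tau$ other runs, because $\thr((j,j_{2m+1}])<\tau$ and $\thr((j_{2i+1},c])\le\thr((j_{2i+1},j_{2i+2}])<\tau$. By (F2) and (F3),
\[
\Phi_j(C)\ge H_j(C)\ge2^{-4\tau b}F(A_1;C)\,F(A_2;\beta).
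\]
Take $A^\pm_\tau$ at $j'$. The four families $A_1,A^-_\tau,A^+_\tau,A_2$ occupy disjoint intervals, in this order. The first two are runs of $A|(j,j']$. The last two are runs of $A|(j',c]$ and are not through runs, so they survive in $\Phi_{j'}$. Deleting all other runs bounds the term by $F(A_1;C)\,\nu_\tau(C')\,F(A_2;\beta)$.
\end{proof}

\subsection{Codebooks and Handles}

A \emph{seed} of $O(kb)$ bits specifies $5$-wise independent values $\xi(j,C)$, each uniform on the multiples of $2^{-10Kb}$ in $[0,1)$. For a station $j$ and $\sigma\in\{\tau,2\tau,4\tau,\dots\}$, define the \emph{codebook}
\[
V_\sigma(j)=\{C:\ \xi(j,C)<2^{15\sigma b}\nu_\sigma(C)\}.
\]
The codebooks are nested, and contain all labels once $\sigma\ge K$. Let $\varrho(C)=\Pr[C\in V_\tau(j)]$. This is $\min\{1,2^{15\tau b}\nu_\tau(C)\}$ rounded up, with relative error at most $2^{-6Kb}$.

A seed is \emph{good} for $(A,\alpha,\beta,\tau,\mathcal D)$ if the following conditions hold.
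\begin{enumerate}
\item[(G1)] For all stations $j$ and all these $\sigma<K$, we have $|V_\sigma(j)|\le2^{18\sigma b}$, and no $\xi(j,C)$ lies within a factor $1\pm5\cdot2^{-18\sigma b}$ of $2^{15\sigma b}\nu_\sigma(C)$.
\item[(G2)] For all $j,j'$ as in Lemma~\ref{lem:domination}, all $C\in V_\tau(j)$ (or $C=\alpha$ if $j=a$), and $\Phi\in\{G,H\}$,
\[
\sum_{C'\in V_\tau(j')}\frac{F(A|(j,j'];C,C')\,\Phi_{j'}(C')}{\varrho(C')}=(1\pm2^{-\tau b})\,\Phi_j(C).
\]
\end{enumerate}

\begin{lemma}[Good Seeds]\label{lem:good}
For each tuple, a random seed is good with probability at least $0.99$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:domination}, $\mathbb E|V_\sigma(j)|\le2\cdot2^{17\sigma b}$. Markov's inequality for the size and a union bound over $C$ for the thresholds show that (G1) fails at $(j,\sigma)$ with probability at most $13\cdot2^{-\sigma b}$.

For (G2), fix $j,j',\Phi,C$, and condition on $C\in V_\tau(j)$ if $j\ne a$. The values $\xi(j',\cdot)$ remain $4$-wise independent. By \eqref{eq:harmonic}, the relative error is a sum of mean-zero variables, one for each $C'$. By Lemma~\ref{lem:domination}, each is at most $\zeta=2^{-11\tau b}$ in absolute value, and their variances sum to at most $\zeta$. So the fourth moment of the sum is at most $4\zeta^2$. It exceeds $2^{-\tau b}$ in absolute value with probability at most $4\cdot2^{-18\tau b}$. Since $\sum_C\varrho(C)\le2\cdot2^{17\tau b}$, the triple $(j,j',\Phi)$ fails with probability at most $8\cdot2^{-\tau b}$.

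Sum these bounds, using $\tau\ge4$ and $2^b\ge1000R$.
\end{proof}

We use the standard amplification by expander walks~\cite{IZ89,Gil98}, in the following form. From $r+O(m)$ random bits one can generate $m$ strings of length $r$, each computable in space $O(r+m)$, such that any fixed set of density $0.99$ contains more than half of them except with probability $2^{-\Omega(m)}$.

We will have $\tau=O(k)$, so there are $2^{O(kb)}$ tuples, including their mirror images. Take $m=O(kb)$ and store one \emph{master seed} of $O(kb)$ bits. Except with probability $2^{-Ckb}$, for any desired constant $C$, every tuple has a majority of good seeds among the $m$.

\begin{definition}[Handle]
A \emph{handle} of \emph{width} $\sigma$ consists of a pointer to the call that created it, a station $j$ of that call, the number of a seed, the value $\sigma$, and an index $y\le2^{18\sigma b}$. It denotes the $y$-th label of $V_\sigma(j)$ in lexicographic order. It is \emph{valid} if its seed satisfies (G1) and $y\le|V_\sigma(j)|$. If $\sigma\ge K$, the index is the label itself and the handle is \emph{explicit}.
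\end{definition}

A handle takes $O(\sigma b)$ bits. It also provides a label for any subfragment, by restriction.

\subsection{The Recursive Estimation Algorithm}

There are two estimators, $\Cover(A,h,\theta,p)$ and $\Pass(A,h,\theta,p)$. Each receives at most two handles, for $\alpha$ and $\beta$, and is meant to return $F(A;\alpha,\beta)$ with relative error $2^{-pb}$. The height of $A$ is at most $h$, and $1\le\theta\le p$. For $\Cover$, the fragment is $\theta$-covered, with the division supplied. For $\Pass$, we require $\thr(I)\ge\theta$. Numbers are kept in floating point, with $O(pb)$ significant bits and exponents clipped to $\pm O(kb)$.

\paragraph{Base case.}
If $A$ visits at most seven cells, the requirements on $h$ and $\theta$ are waived. Make the handles explicit, as described below, and compute $F$ by direct summation in space $O(kb)$.

\paragraph{Common steps.}
Otherwise put $\tau=4p$. Both estimators use the following operations.
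\begin{itemize}
\item To estimate $F$ on a gap $J$, call $\Cover(A|J,h,\tau,\tau)$.
\item To estimate $\varrho(C)$, call $\Cover(A^\pm_\tau,h-\tau,1,\tau)$. If $\tau\ge K$, then $\varrho=1$ and no call is made.
\item To enumerate $V_\tau(j)$, run through all indices. Test whether an index is in range by trying to make its handle explicit, and then discard the explicit label.
\end{itemize}
For each seed $i$, the estimator can compute a value $e_i$ as described next. Let $\delta=2^{-pb}/10$. For $i=1,\dots,m$, it computes $e_i$, then recomputes $e_1,\dots,e_m$ one at a time and counts those within a factor $1\pm3\delta$ of $e_i$. It returns the first $e_i$ whose count exceeds $m/2$.

\paragraph{$\Cover$ with one seed.}
For each of the at most six cuts dividing the parts, select the nearest station on each side, when there is one. A station on the cut itself serves for both sides. The selected stations divide $I$ into at most $13$ intervals. Each lies inside one part or is a gap.

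Sum, over all choices of labels from $V_\tau$ at the selected stations, the product of the weights $1/\varrho$ and the values of $F$ on these intervals. On an interval $J$ inside one part, use $\Pass(A|J,h,\theta,2p)$. On the others, use the estimator for gaps.

\paragraph{$\Pass$ with one seed.}
Let $\mathcal D$ be the first $t=\lceil\theta/2\rceil$ through runs in the more frequent direction. Reflect $I$ if necessary so that they go right. Let $r$ be the number of stations, and put $\gamma=1+4\cdot2^{-b}$. Values of $G$ are estimated by calls $\Cover(\cdot,h-t,1,1)$.
\begin{enumerate}
\item Obtain an estimate $g_0$ of $G_a(\alpha)$.
\item A \emph{trial} starts at $(a,\alpha,g_0)$. From $(j,C,g)$, let $j'$ be the next station. For each $C'\in V_\tau(j')$ in turn, obtain estimates $\hat F$ of $F(A|(j,j'];C,C')$, $\hat\varrho$ of $\varrho(C')$, and $g'$ of $G_{j'}(C')$. Move to $(j',C',g')$ with probability $\hat Fg'/(\hat\varrho\gamma g)$, by comparing a running sum with one random threshold of $O(pb)$ bits. With the remaining probability, reject.
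\item When no station remains, accept with probability $\hat F/(\gamma g)$, where $\hat F$ estimates $F$ on the last gap.
\item Run $2^{O(pb)}$ independent trials. Return $g_0\gamma^{r+1}$ times the fraction that accept.
\end{enumerate}

\paragraph{$\Expand$.}
This procedure turns a non-explicit handle of width $\sigma$ and index $y$ into one of width $2\sigma$ for the same label. Let $A,h$ belong to the call that created the handle. Run through the indices $y'$ of width $2\sigma$, and do the following for each.
\begin{enumerate}
\item Make the handle with index $y'$ explicit, and keep only $\xi(j,C)$, rounded to relative error $2^{-18\sigma b}$. Skip $y'$ if it is out of range.
\item Estimate $\nu_\sigma(C)$ by the calls $\Cover(A^\pm_\sigma,h-\sigma,1,18\sigma)$, giving them the handle of width $2\sigma$.
\item Use these two numbers to decide whether $C\in V_\sigma(j)$.
\end{enumerate}
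The $y$-th member found gives the new handle. If there are fewer than $y$ members, report that $y$ is out of range.

\paragraph{When handles are expanded.}
Assign \emph{levels} as follows. A call to $\Cover$ or $\Pass$ has level $2h-\theta$. A non-explicit handle of width $\sigma$, created by a call with parameter $h$, has level $2(h-\sigma)-1$. So does the call to $\Expand$ that widens it. Explicit handles, and tasks that need explicit labels, have level $-\infty$.

Before starting a task of level $\lambda$, and for as long as one of its at most two handles has level above $\lambda$, expand a handle of the highest level. Each such $\Expand$ stays on the stack and holds the wider handle until the task ends. A task whose handle is out of range returns a default value, as does an estimator that finds no majority.

\subsection{Space}

\begin{lemma}[Stack Size]\label{lem:stack}
A call $\Cover(A,\kappa,1,p_0)$ with explicit labels and $p_0=O(k)$ always halts, and uses space $O(kb)$ and time $2^{O(kb)}$. This holds for every master seed and all coin tosses.
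\end{lemma}

\begin{proof}
An estimator frame takes $O(pb)$ bits, and an $\Expand$ frame takes $O(\sigma b)$ bits. Call $p$, respectively $\sigma$, the \emph{size} of the frame. A frame does not store its fragment. It stores a pointer to the frame from whose fragment its own is derived, and the $O(b)$ bits describing the derivation. Fragments, stations and hash values are recomputed in a shared scratch area of $O(kb)$ bits, which is never needed across a call.

\emph{Levels.} A call has level at most that of its caller. A newly created handle has level at most that of its creator. Since the highest handle is expanded first, induction shows that levels never increase toward the top of the stack, and that each frame passes on only handles of at most its own level.

Outside the base case, some interval has $\theta$ through runs, so $\theta\le h\le\kappa$. The parameter $p$ of such a call is $p_0$, $1$, $\theta$, a number below $18K$, or twice one of these. Hence $p=O(k)$ in every call, including base calls, and the levels of all frames lie in a range of length $O(k)$.

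\emph{Charging.} We show that the sizes of the frames on the stack sum to $O(k)$. The first frame has size $p_0$. The others are of five kinds.
\begin{enumerate}
\item A $\Cover$ called by an estimator has level below that of its caller by at least half its own size. For a gap the drop is $\tau-\theta\ge3\tau/4$. For $\varrho$ it is at least $\tau$. For $G$ it is at least $1$, and the size is $1$. These drops occur on disjoint stretches of the stack, so these frames have total size $O(k)$.
\item An $\Expand$ of width $\sigma$ may be widening a handle supplied by an $\Expand$ of width $\sigma/2$. The level drops by $\sigma$ between the two, and the handle is passed on by every frame in between. A frame passes on at most two handles, so each unit of drop is counted at most twice. The total is again $O(k)$.
\item A $\Cover$ called during the scan of an $\Expand$ is charged to that $\Expand$.
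\item A $\Pass$ is charged to the $\Cover$ that called it.
\item An $\Expand$ of a handle that still has its original width is charged to the estimator that created the handle.
\end{enumerate}
In the last three cases the size is at most a constant times that of the frame charged. Each frame is charged $O(1)$ times, but we must also bound chains of charges.

The only chains that can continue have the form: an estimator, an $\Expand$ of one of its new handles, a $\Cover$ in the scan of that $\Expand$, and so on. If the estimator has parameter $p$, that $\Expand$ has size $\tau=4p$ and level $2(h-\tau)-1$, which is at least $\tau$ below the level of the estimator. The handle is passed on by every frame in between. So frames of kind 5 are paid for by a drop in level exactly as in kind 2, and have total size $O(k)$. The bounds for kinds 3 and then 4 follow.

Thus the stack has $O(kb)$ bits. All loops have fixed bounds, so the algorithm always halts. A machine that always halts cannot repeat a configuration, which gives the time bound.
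\end{proof}

\subsection{Correctness}

\begin{lemma}[Accuracy]\label{lem:accuracy}
Suppose every tuple has a majority of good seeds. In the setting of Lemma~\ref{lem:stack}, except with probability $2^{O(kb)}\exp(-2^{3b})$, every call with valid handles returns a correct answer.
\end{lemma}

\begin{proof}
There are $2^{O(kb)}$ calls. It therefore suffices to analyze one call with valid handles, in an execution where incorrect answers to its subcalls with valid handles are replaced by correct ones.

For $\Expand$, the errors in $\xi$ and $\nu_\sigma$ are smaller than the margin in (G1). So all membership decisions are right. Since $V_\sigma\subseteq V_{2\sigma}$, it finds the right label, or correctly reports that the index is out of range.

For an estimator, we show that a good seed gives $e_i=(1\pm\delta)F(A;\alpha,\beta)$. This is enough. A good $e_i$ passes the majority test. Any $e_i$ that passes is within a factor $1\pm3\delta$ of a good value, and so has relative error at most $5\delta$. With a good seed, all handles passed to the estimation subcalls are valid.

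In $\Cover$, apply (G2) for $H$ at the selected stations, from right to left. With exact values, the sum is $(1\pm2^{-\tau b})^{12}F(A;\alpha,\beta)$. Each summand has at most $25$ estimated factors, each with relative error at most $2^{-2pb}$. The total error is below $\delta$.

In $\Pass$, condition (G2) for $G$ and the choice of $\gamma$ show that the probabilities of the moves from $(j,C,g)$ sum to at most $1$. The final probability is at most $1$ because $H\le G$. Suppose $e$ gaps remain at $(j,C,g)$. By backward induction, using (G2) for $H$, the probability of acceptance is
\[
\bigl(1\pm8e\,2^{-\tau b}\bigr)\,\frac{H_j(C)}{\gamma^{e}\,g}.
\]
The estimate $g'$ cancels in each step, so its lower accuracy does not enter this error.

We have $\gamma^{r+1}\le2$ and $H_a\ge2^{-2tb}G_a$, with $t\le p$. So a trial accepts with probability at least $2^{-2pb-3}$. Rounding to $O(pb)$ bits, with a large enough constant, changes this probability by a negligible relative amount. By the Chernoff bound, $2^{O(pb)}$ trials determine it to relative error $\delta/2$, except with probability $\exp(-2^{3b})$. Since $H_a(\alpha)=F(A;\alpha,\beta)$, the returned value is accurate.
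\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
We apply Lemma~\ref{lem:error}. The nodes of layer $j$ are the assignments to all variables on cut $j$, so $W=2^{O(kb)}$. The node $X_0$ assigns $u_0$ to $q_0$. Let $\bar B(X,Y)$ be the value of $F$ on the fragment of all visits to the cell between $X$ and $Y$. By (F1), $\bar B^*(X,Y)$ is the value of $F$ on the fragment of all visits between the two cuts, and so is at most $1$.

Let $B$ keep only the contribution in which no noise occurs. Then $B\le\bar B$. On the last layer, $B^*(X_0,\cdot)$ is $(1-2^{-b})^N\ge1/2$ times the distribution of the final state of $M$.

To toss a coin for $\bar B^*(X,Y)$, draw a master seed and run $\Cover(\cdot,\kappa,1,p_0)$ with $p_0=O(k)$ large enough. Clip the answer to $[0,1]$ and use it as the probability of heads. Since $k\le2^b$, Lemmas~\ref{lem:good} and~\ref{lem:accuracy} make the error at most $W^{-3}$. By Lemma~\ref{lem:stack}, we may take $s=O(kb)$ and $t=2^{O(kb)}$.
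\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Take $T=2^{cS}$ for a suitable constant $c$. This number is computable in space $O(S)$, which is all the constructions need, and $b=O(S)$. Apply the two theorems with $\eps=1/12$, and take the majority of a constant number of runs. The last assertion follows by padding.
\end{proof}

\section*{Statement of AI use}
This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
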